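\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\I}{\mathcal{I}_s}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Singular cones in fractional capillarity]{Singular minimizing cones\\ for fractional capillarity problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the fractional capillarity energy has singular minimizing cones in high dimension, for every order $s\in(0,1)$ and every adhesion coefficient $\sigma\in(-1,1)$. The interface in our example is a circular cone that meets the wall only at its vertex, which the classical energy does not allow. This cone is minimizing in dimension $n\ge C/(1-s)$ and is not minimizing in dimension $3\le n\le c/(1-s)$, where $c$ and $C$ are absolute constants.
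\end{abstract}

\maketitle

\section{Introduction}

This paper is about the points where a minimizer of the fractional capillarity energy meets the wall of its container. We show that in high dimension these points can be singular, for all values of the parameters, and that the singularity can be of a kind that has no classical counterpart.

\medskip

In the theory of Gau{\ss}, a droplet pays for the area of its free surface and for $\sigma$ times the area that it wets. At regular points of the contact line, the free surface meets the wall at the angle given by Young's law. Minimizers are regular at the wall outside a small set \cite{DM15,CEL25}, and singular minimizing cones exist in dimension eight \cite{FTW26}.

Maggi and Valdinoci \cite{MV17} replaced both areas by interactions with kernel $|x-y|^{-n-s}$ and derived a {\bf fractional Young's law} for regular minimizers. Dipierro, Maggi and Valdinoci \cite{DMV20} then proved a boundary monotonicity formula, which produces minimizing cones as blow-up limits at the wall. They showed that in the plane the only nontrivial such cones are the wedges given by Young's law, and they asked whether a similar rigidity holds in higher dimensions.

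Our main result (Theorem~\ref{MAIN}) answers this question in the negative in high dimension, for every $s$ and every $\sigma$. For $\sigma\le0$ the minimizer is a liquid film that covers the whole wall except for one {\bf dry point}, around which its thickness grows linearly. There is no contact line, and no blow-up at the dry point is a wedge. This cannot happen for the classical energy. The height over the wall is harmonic on a classical minimal cone, so a compact link inside the open hemisphere would carry a positive function with zero mean. In the fractional model, the curvature of the cone is balanced by its long-range interaction with the wall.

Our second result (Theorem~\ref{SHARP}) shows that, for this cone, the dimension required in Theorem~\ref{MAIN} has the right order as $s\to1^-$, uniformly in $\sigma$.

\medskip

We now fix the setting. We write $x=(x',x_n)\in\R^{n-1}\times\R$ and $H:=\{x_n>0\}$, and for disjoint sets $A,B\subseteq\R^n$ we put
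$$\I(A,B):=\iint_{A\times B}\frac{dx\,dy}{|x-y|^{n+s}}.$$
Given $s\in(0,1)$ and $\sigma\in(-1,1)$, the {\bf fractional capillarity energy} of $F\subseteq H$ in the ball $B_R$ is
\begin{equation}\label{ENERGY}
\CC_R(F):=\I(F\cap B_R,H\setminus F)+\I\big(F\setminus B_R,(H\cap B_R)\setminus F\big)+\sigma\,\I(F\cap B_R,H^c).
\end{equation}
As in \cite{DMV20}, a set $E\subseteq H$ is a {\bf local minimizer in $H$} if, for every $R>0$, we have $\CC_R(E)<\infty$ and $\CC_R(E)\le\CC_R(F)$ for all $F\subseteq H$ with $F\triangle E\subseteq B_R$. The {\bf contact set} of $E$ is $\partial H\cap\overline{H\cap\partial E}$. A {\bf wedge} is the intersection of $H$ with a half-space.

For $\sigma\le0$ there is exactly one number $a=a(n,s,\sigma)>0$ such that the cone
\begin{equation}\label{CONE}
E_\sigma:=\{0<x_n<a|x'|\}
\end{equation}
solves the Euler--Lagrange equation
\begin{equation}\label{EL}
\mathrm{p.v.}\int_H\frac{\chi_E(y)-\chi_{H\setminus E}(y)}{|x-y|^{n+s}}\,dy=\sigma\int_{H^c}\frac{dy}{|x-y|^{n+s}}\qquad\mbox{for all }x\in H\cap\partial E;
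\end{equation}
see Lemma~\ref{SLOPE}. For $\sigma>0$ we exchange the two phases and set $E_\sigma:=H\setminus\overline{E_{-\sigma}}$. This is a convex cone of liquid standing on its tip.

\begin{theorem}\label{MAIN}
There is an absolute constant $C_0$ with the following property. Let $s\in(0,1)$, $\sigma\in(-1,1)$ and
$$n\ge\frac{C_0}{1-s}.$$
Then $E_\sigma$ is a local minimizer in $H$. Moreover, $\CC_R(F)>\CC_R(E_\sigma)$ for every $F\subseteq H$ such that $F\triangle E_\sigma$ is contained in $B_R$ and has positive measure.
\end{theorem}

In particular, a single dimension works for all $s\le1/2$ and all $\sigma$. No symmetry or regularity is asked of the competitors. Taking products, we obtain large sets on which Young's law fails:

\begin{corollary}\label{PRODUCT}
Let $s\in(0,1)$, $\sigma\in(-1,1)$ and $n\ge n_0:=\lceil C_0/(1-s)\rceil$. There is a minimizing cone in $H\subset\R^n$ whose contact set is a linear space of dimension $n-n_0$, and which has no wedge as a blow-up at any point of this space.
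\end{corollary}

In the opposite direction, we have:

\begin{theorem}\label{SHARP}
There is an absolute constant $c_0>0$ such that, if $s\in(0,1)$, $\sigma\in(-1,1)$ and $3\le n\le c_0/(1-s)$, then $E_\sigma$ is not a local minimizer in $H$.
\end{theorem}

These results do not determine the first dimension in which singular cones appear, and the constant $C_0$ given by our proof is very large. We also leave open whether cones with a contact line provide examples in one fixed dimension for all $s$ and $\sigma$.

\medskip

The closest earlier work concerns the fractional perimeter of \cite{CRS10}, where there is no wall. Its minimizing cones are flat in the plane \cite{SV13}, and Thompson \cite{Tho26} has proved the flatness of smooth stable cones in $\R^3$. D\'avila, del Pino and Wei \cite{DPW18} constructed the nonlocal Lawson cones and studied their stability. One of these, the two-sheeted cone, is the analogue of \eqref{CONE}. Palatucci \cite{Pal26} proved that a Lawson cone in $\R^7$ is minimizing for small $s$. Del Pino and Wei \cite{PW26}, extending a result of Novaga and Paolini for $s$ near $1$, proved that the Simons cone in $\R^8$ is minimizing for all $s$. These theorems do not apply at the wall, because the last term in \eqref{ENERGY} scales like the others and survives every blow-up. We know of no earlier singular minimizing cone for \eqref{ENERGY} with its vertex on the wall. A local relative of \eqref{CONE} is the radial cone of the Alt--Phillips problem, whose minimality was studied by Savin and Yu \cite{SY25}.

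To prove Theorem~\ref{MAIN} we use the nonlocal calibrations of Cabr\'e \cite{Cab20} (see also \cite{Pag19}), built on a foliation by subsolutions and supersolutions as in \cite{DP09}. We estimate the curvature of the leaves by pairing reciprocal radii and by writing the kernel as a mixture of Gaussians. Both devices appear in \cite{Pal26,PW26}. Here we invert only the horizontal variables, and we take a foliation whose degree is proportional to $n$. The main new difficulty is that the leaves inside the film end on the wall, where the adhesion term is unbounded. We control them in two different ways, according to the thickness of the film. The proof uses no regularity theory.

Section~\ref{SCAL} contains the calibration argument. In Section~\ref{SCONE} we prove the inversion formula and estimate the slope $a$. The leaves are studied away from the wall in Section~\ref{SLEAVES} and near the wall in Section~\ref{SWALL}, where Theorem~\ref{MAIN} is proved. Sections~\ref{SPROD} and~\ref{SDRY} give the proofs of Corollary~\ref{PRODUCT} and Theorem~\ref{SHARP}.

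\section{Capillarity and calibrations}\label{SCAL}

The energy of $H\setminus F$ with coefficient $\sigma$ differs by a constant from the energy of $F$ with coefficient $-\sigma$. We therefore assume from now on that $\sigma\le0$, and we set
$$\beta:=1+\sigma\in(0,1],\qquad d:=n-1,\qquad m:=d-s,\qquad M:=(1-s)\,d .$$
Unless we say otherwise, $c$ and $C$ denote positive absolute constants, which may change from line to line, and ``large'' means larger than an absolute constant. Note that $d$ is large when $M$ is.

We multiply the energy by a positive constant, so that its kernel $K(y)=\mathrm{const}\,|y|^{-n-s}$ satisfies
$$V(x):=\int_{H^c}K(y-x)\,dy=\frac{x_n^{-s}}{s}\qquad\mbox{for }x\in H.$$
Let $g=(g',g_n)$ be a standard Gaussian vector in $\R^n$. For every $f\ge0$,
\begin{equation}\label{GAUSS}
\int_{\R^n} f(y)K(y)\,dy=c_s\int_0^\infty\EE f(tg)\,\frac{dt}{t^{1+s}},\qquad c_s:=\frac{2}{\EE|g_n|^s}\in[2,4].
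\end{equation}
Indeed, the right-hand side defines a radial kernel of degree $-n-s$, and the choice $f=\chi_{\{y_n<-1\}}$ identifies the constant. We denote by $\Phi$ the distribution function of $g_n$, and we put
$$\Theta:=2\Phi-1,\qquad Y_t:=|e_1+tg'|.$$

For a bounded function $U$, we define
\begin{equation}\label{PV}
\langle U\rangle_x:=\frac12\int_{\R^n}\big(U(x+y)+U(x-y)\big)K(y)\,dy=c_s\int_0^\infty\EE\,U(x+tg)\,\frac{dt}{t^{1+s}}
\end{equation}
whenever the first integral converges absolutely. This is the case if, near $x$, the function $U$ equals $\pm1$ on the two sides of a $C^2$ hypersurface through $x$. For $F\subseteq H$ we set
$$U_F:=\chi_F-\chi_{H\setminus F}-\sigma\chi_{H^c},\qquad P_F(x):=\langle U_F\rangle_x .$$
Equation \eqref{EL} then reads $P_E=0$ on $H\cap\partial E$.

The next lemma is the argument of \cite{Cab20}, with the wall term added.

\begin{lemma}\label{CALIB}
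Let $\Psi:H\to\R$ be measurable, with level sets of measure zero. Put $F_x:=\{y\in H:\Psi(y)>\Psi(x)\}$ and assume that
\begin{enumerate}
\item[(i)] the function $x\mapsto\int|U_{F_x}(x+y)+U_{F_x}(x-y)|K(y)\,dy$ is integrable on bounded subsets of $H$;
\item[(ii)] $\Psi(x)\,P_{F_x}(x)>0$ for almost every $x\in H$.
\end{enumerate}
Let $E:=\{\Psi>0\}$ and suppose that $\CC_R(E)<\infty$. Then $\CC_R(F)>\CC_R(E)$ for every $F\subseteq H$ such that $F\triangle E\subseteq B_R$ and $|F\triangle E|>0$.
\end{lemma}

\begin{proof}
Let $v:=\chi_F-\chi_E$ and $\zeta(x,y):=\sgn(\Psi(x)-\Psi(y))$. For $x,y\in H$ we have $|\chi_E(x)-\chi_E(y)|=\zeta(x,y)(\chi_E(x)-\chi_E(y))$, and hence
$$|\chi_F(x)-\chi_F(y)|-|\chi_E(x)-\chi_E(y)|\ge\zeta(x,y)\big(v(x)-v(y)\big).$$
Let $\CC^\delta_R$ be the energy with kernel $K_\delta:=K\chi_{\{|y|>\delta\}}$. Since $\zeta$ is antisymmetric and $\zeta(x,\cdot)=-U_{F_x}$ almost everywhere in $H$, we obtain
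$$\CC^\delta_R(F)-\CC^\delta_R(E)\ge-\int_Hv(x)\int_{\R^n}U_{F_x}(y)K_\delta(y-x)\,dy\,dx.$$
We let $\delta\to0$, by monotone convergence in each term on the left and by (i) on the right. By (ii), the right-hand side tends to $\int_{F\triangle E}|P_{F_x}(x)|\,dx>0$.
\end{proof}

\section{Conical films and an inversion formula}\label{SCONE}

Let $u:(0,\infty)\to\R$ be of class $C^2$, with $z:=u(1)>0$. We set
$$S_u:=\{y_n<u(|y'|)\},\qquad x:=(e_1,z),\qquad N[u]:=\langle\chi_{S_u}-\chi_{S_u^c}\rangle_x .$$
Since $U_{S_u\cap H}=\chi_{S_u}-\chi_{S_u^c}-\beta\chi_{H^c}+2\chi_{H^c\setminus S_u}$, we have
\begin{equation}\label{SPLIT}
P_{S_u\cap H}(x)=N[u]-\beta\,\frac{z^{-s}}s+2W,\qquad W:=\int_{H^c\setminus S_u}K(y-x)\,dy\ge0 .
\end{equation}
For $y'\in\R^d$ and $h\in\R$, we write
$$Y:=|y'|,\qquad k(y',h):=2\int_0^hK(y'-e_1,\tau)\,d\tau .$$

\begin{lemma}\label{INV}
With $h_+:=u(Y)-u(1)$ and $h_-:=Y\big(u(1)-u(1/Y)\big)$, we have
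\begin{equation}\label{INVF}
N[u]=\int_{\{Y>1\}}\big[k(y',h_+)-Y^{-m}k(y',h_-)\big]\,dy',
\end{equation}
and the integral converges absolutely.
\end{lemma}

\begin{proof}
We remove the cylinder $\{|y'-e_1|\le\delta\}$, which is symmetric about $x$, and integrate in $y_n$. This gives
$$N[u]=\lim_{\delta\to0}\int_{\{|y'-e_1|>\delta\}}k\big(y',u(Y)-u(1)\big)\,dy'.$$
Near $e_1$ the integrand is $O(|y'-e_1|^{-d-s})$. We may thus replace the domain by $\{|y'-e_1|^2>\delta^2Y\}$, since the two domains differ by a set of measure $O(\delta^{d+1})$, on which the integrand is $O(\delta^{-d-s})$.

The new domain is invariant under the inversion $y'\mapsto y^*:=y'/Y^2$. We have $dy^*=Y^{-2d}dy'$ and $|y^*-e_1|=|y'-e_1|/Y$, so that $k(y^*,h/Y)=Y^{d+s}k(y',h)$. Changing variables in $\{Y<1\}$, we get the integrand in \eqref{INVF}. Since $h_+-h_-=O((Y-1)^2)$, this integrand is $O(|y'-e_1|^{1-d-s})$ near $e_1$. At infinity it is $O(Y^{-d-s})$. We can therefore let $\delta\to0$.
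\end{proof}

For the cone $u(Y)=aY$ we write $N(a)$ in place of $N[u]$. In this case $h_+=h_-=a(Y-1)$. Formulas \eqref{INVF}, \eqref{GAUSS} and \eqref{PV} then give
\begin{align}
N(a)&=2c_s\int_0^\infty\EE\Big[(1-Y_t^{-m})\,\one\{0<tg_n<a(Y_t-1)\}\Big]\frac{dt}{t^{1+s}},\label{NA1}\\
N(a)&=c_s\int_0^\infty\EE\,\Theta\Big(\frac{a(Y_t-1)}t\Big)\frac{dt}{t^{1+s}}.\label{NA2}
\end{align}
The function $\Theta$ is odd, increasing and $1$-Lipschitz. Also, $Y_t-1$ is at most $tg_1+t^2|g'|^2/2$ and at most $t|g'|$. Since $\EE\,\Theta(ag_1)=0$, it follows that
\begin{equation}\label{THETA}
\EE\,\Theta\Big(\frac{a(Y_t-1)}t\Big)\le a\min\{td,\sqrt d\}.
\end{equation}

\begin{lemma}\label{SLOPE}
There is exactly one $a>0$ for which the cone \eqref{CONE} solves \eqref{EL}. It is characterized by
\begin{equation}\label{EQA}
N(a)=\beta a^{-s}/s .
\end{equation}
Set $T:=ad$. If $d\ge4$ and $M\ge1$, then
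\begin{equation}\label{BOUNDS}
a\le\frac{C}{\sqrt d}\qquad\mbox{and}\qquad\beta\le\frac{5\,T^{1+s}}{\sqrt M}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{SPLIT}, symmetry and scaling, \eqref{EL} is equivalent to \eqref{EQA}. By \eqref{INVF}, $N$ is positive, continuous and increasing. Hence $a^sN(a)$ increases from $0$ to $\infty$, and \eqref{EQA} has exactly one solution.

If $0<3g_n<a|g'|$ and $t\ge a/g_n$, then $Y_t\ge t|g'|-1>1+tg_n/a\ge2$. So \eqref{NA1} and \eqref{EQA} give
$$1\ge\beta\ge2(1-2^{-m})\,c_s\,\EE\big[g_n^s\,\one\{0<3g_n<a|g'|\}\big].$$
We have $c_s\EE[g_n^s\one\{g_n>0\}]=1$. By Markov's inequality, the event $3g_n\ge a|g'|$ has probability at most $9/(a^2(d-2))$. Using the Cauchy--Schwarz inequality and $m\ge2$, we find
$$1\ge\frac32\Big(1-\frac{12}{a\sqrt{d-2}}\Big),$$
which is the first bound in \eqref{BOUNDS}.

Next, \eqref{NA2} and \eqref{THETA} give $N(a)\le4a\,d^{(1+s)/2}/(s(1-s))$. Therefore
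$$\beta\le\frac{4\,T^{1+s}}{(1-s)\,d^{(1+s)/2}}=\frac{4\,T^{1+s}}{M^{(1+s)/2}(1-s)^{(1-s)/2}}.$$
The second bound follows, because $(1-s)^{(1-s)/2}\ge e^{-1/(2e)}>4/5$.
\end{proof}

From now on $a$ is the solution of \eqref{EQA}. The number $T=ad$ is the thickness of the film over the unit sphere of the wall, measured in units of $1/d$.

\section{Barriers on the two sides of the cone}\label{SLEAVES}

In this section and the next, $M$ is large. By \eqref{BOUNDS}, we can fix an absolute constant $\Lambda\ge1$ such that
\begin{equation}\label{LAMBDA}
(1+a^2)^{(n+s)/2}\le\Lambda .
\end{equation}
We set
$$p:=\frac{m}{2\Lambda},\qquad q:=p-1,\qquad L:=24\sqrt\Lambda,$$
and we take $d$ so large that $q\ge d/(4\Lambda)\ge2$ and $L^2\le4d$. Our foliation is given by the level sets of
\begin{equation}\label{PSI}
\Psi(x):=|x'|^q\Big(|x'|-\frac{x_n}{a}\Big).
\end{equation}
This function is homogeneous and axially symmetric, so it is enough to consider points $x=(e_1,z)$ with $z>0$. At such a point,
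$$\e:=\Psi(x)=1-\frac za,\qquad\{\Psi>\e\}=S_{u_\e},\qquad u_\e(Y):=a\,(Y-\e Y^{-q}).$$
Let $Q(z):=P_{S_{u_\e}\cap H}(x)$. By \eqref{SPLIT} and \eqref{EQA},
\begin{equation}\label{QZ}
Q(z)=N[u_\e]-N(a)+\beta\int_a^z\frac{dh}{h^{1+s}}+2W,
\end{equation}
where $W=0$ if $z\ge a$. We would like $Q(z)$ to have the sign of $a-z$. The integral in \eqref{QZ} has the opposite sign, and we compensate for it by means of the function
$$\Gamma(b):=\int_{L/d}^\infty\min\Big\{\frac bt,1\Big\}\frac{dt}{t^{1+s}},\qquad b\ge0.$$
This function is concave, with $\Gamma(0)=0$ and
\begin{equation}\label{GAMMAP}
\Gamma'(b)=\frac{\max\{b,L/d\}^{-1-s}}{1+s}.
\end{equation}

\begin{lemma}\label{GAIN}
There is an absolute constant $c_1\in(0,1/e]$ such that
\begin{align*}
N[u_\e]-N(a)&\ge c_1\Gamma(\e a)&&\mbox{if }0<\e<1,\\
N(a)-N[u_\e]&\ge\Gamma(c_1|\e|a)&&\mbox{if }\e<0 .
\end{align*}
\end{lemma}

\begin{proof}
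For $Y>1$, put $h_0:=a(Y-1)$ and $D:=a(1-Y^{-q})$. In Lemma~\ref{INV}, applied to $u_\e$, we have
$$h_+=h_0+\e D,\qquad h_-=h_0+\e Y^pD .$$
For fixed $y'$, define $j(\tau):=2K(y'-e_1,h_0+\tau\sgn\e)$ and $I(r):=\int_0^rj(\tau)\,d\tau$. Then
\begin{equation}\label{DIFF}
\sgn\e\,\big(N[u_\e]-N(a)\big)=\int_{\{Y>1\}}\big[I(|\e|D)-Y^{-m}I(Y^p|\e|D)\big]\,dy'.
\end{equation}

We claim that $j(\tau')\le\Lambda j(\tau)$ for $0\le\tau\le\tau'$. If $\e>0$, or if $\tau\ge h_0$, then $j$ is decreasing on $[\tau,\infty)$. In the remaining case, we use $h_0\le a|y'-e_1|$ and \eqref{LAMBDA} to get
$$j(\tau)\ge2K(y'-e_1,h_0)\ge2\Lambda^{-1}K(y'-e_1,0)\ge\Lambda^{-1}j(\tau').$$
This proves the claim. By the claim and Bernoulli's inequality, for $\mu\ge1$,
$$I(\mu r)\le\big(1+\Lambda(\mu-1)\big)I(r)\le\mu^\Lambda I(r).$$
Since $p\Lambda=m/2$, the integrand in \eqref{DIFF} is at least $(1-Y^{-m/2})I(|\e|D)$. By \eqref{GAUSS}, the quantity in \eqref{DIFF} is thus at least $\int_0^\infty\psi(t)\,t^{-1-s}dt$, where
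$$\psi(t):=2c_s\,\EE\Big[\one\{Y_t>1\}\,(1-Y_t^{-m/2})\,\Big|\Phi\Big(\frac{h_0+\e D}t\Big)-\Phi\Big(\frac{h_0}t\Big)\Big|\Big]$$
and $h_0$, $D$ are evaluated at $Y=Y_t$.

Let $t\ge L/d$. The event $\{|g_1|\le3,\ d/2\le|g'|^2\le2d\}$ has probability at least $9/10$. On this event,
$$Y_t^2\ge1-6t+\frac{t^2d}2\ge1+\frac{L^2}{4d},$$
and so $Y_t^{-m/2}\le Y_t^{-q}\le\exp(-qL^2/(16d))\le1/10$. In particular $D\ge9a/10$. Also, $0<h_0/t\le a|g'|\le C$ by \eqref{BOUNDS}. With $r:=|\e|a/t$, we conclude that
$$\psi(t)\ge c\min\{r,1\}.$$
This proves the first inequality.

If $\e<0$ and $r$ is larger than an absolute constant, the difference of the two values of $\Phi$ is at least $2/5$ on the same event. Then $\psi(t)\ge4\cdot\frac9{10}\cdot\frac9{10}\cdot\frac25>1$. Hence, for $\e<0$ and $c_1$ small enough, we have $\psi(t)\ge\min\{c_1r,1\}$ for all $t\ge L/d$. This proves the second inequality.
\end{proof}

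\begin{lemma}\label{ABOVE}
If $M$ is large, then $Q(z)<0$ for all $z>a$.
\end{lemma}

\begin{proof}
Let $b:=z-a$. By \eqref{QZ} and Lemma~\ref{GAIN},
$$-Q(z)\ge\Gamma(c_1b)-\beta\int_a^{a+b}\frac{dh}{h^{1+s}}.$$
The right-hand side vanishes at $b=0$. By \eqref{GAMMAP}, it is strictly increasing in $b$ provided that
$$\frac{c_1}{1+s}\max\{c_1b,L/d\}^{-1-s}>\beta\,(a+b)^{-1-s}.$$
If $c_1b\ge L/d$, this holds because $c_1^{-s}\ge e^s\ge1+s$ and $\beta\le1$. Otherwise, the left-hand side is at least $c_1T^{1+s}a^{-1-s}/(2L^2)$. By \eqref{BOUNDS}, this exceeds $\beta a^{-1-s}$ when $M$ is large.
\end{proof}

\begin{lemma}\label{BELOW}
For each $\eta\in(0,1/2]$ there is a number $M(\eta)$, depending only on $\eta$, such that if $M\ge M(\eta)$ then
$$Q(z)>2W-\beta\int_z^{\max\{z,\eta a\}}\frac{dh}{h^{1+s}}\qquad\mbox{for all }z\in(0,a).$$
In particular, $Q(z)>0$ for $\eta a\le z<a$.
\end{lemma}

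\begin{proof}
We have $a^s\Gamma(a)=\int_{L/T}^\infty\min\{1/\tau,1\}\,\tau^{-1-s}d\tau$. Assume that $M^{1/8}\ge L$. If $T\ge M^{1/8}$, then, since $\beta\le1$,
$$a^s\Gamma(a)\ge\beta\log(M^{1/8}/L).$$
If $T\le M^{1/8}$, then, by \eqref{BOUNDS},
$$a^s\Gamma(a)\ge\frac12\min\{1,T/L\}^{1+s}\ge\frac{T^{1+s}}{2M^{1/4}}\ge\frac{M^{1/4}}{10}\,\beta .$$
In both cases $c_1\Gamma(a)>\eta^{-2}\beta a^{-s}$, once $M$ is large in terms of $\eta$. By Lemma~\ref{GAIN} and the concavity of $\Gamma$,
$$N[u_\e]-N(a)\ge c_1\e\,\Gamma(a)>\eta^{-2}\beta\e a^{-s}\ge\beta\int_{\max\{z,\eta a\}}^a\frac{dh}{h^{1+s}}.$$
We conclude by \eqref{QZ}.
\end{proof}

\section{Barriers near the wall and proof of Theorem~\ref{MAIN}}\label{SWALL}

It remains to deal with the points close to the wall. When the film is thick, we bend the leaves so that they meet the wall at a right angle. Fix a smooth nondecreasing function $\phi:\R\to[0,1]$ with $\phi=0$ on $(-\infty,1/4]$ and $\phi=1$ on $[1/2,\infty)$. Set
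\begin{equation}\label{PSIT}
f(w):=1-w\phi(w),\qquad\widetilde\Psi(x):=|x'|^p\,f\Big(\frac{x_n}{a|x'|}\Big).
\end{equation}
Then $f$ is nonincreasing. In $H$ we have $\widetilde\Psi\ge\Psi$, with equality where $x_n\ge a|x'|/2$, and the two functions have the same sign.

\begin{lemma}\label{THICK}
There is an absolute constant $T_0\ge1$ such that the following holds if $M$ is large and $T\ge T_0$. Let $x=(e_1,z)$ with $0<z<a/2$, and let $F:=H\cap\{\widetilde\Psi>\widetilde\Psi(x)\}$. Then $P_F(x)>0$.
\end{lemma}

\begin{proof}
Put $\lambda:=\widetilde\Psi(x)\in(1/2,1]$ and $\pi(t):=\EE\,U_F(x+tg)$. By \eqref{PV}, $P_F(x)=c_s\int_0^\infty\pi(t)\,t^{-1-s}dt$.

\smallskip
{\it Step 1: the shape of the leaf.} For $v\in[0,3/4]$ and $R\in[7/8,8/7]$, consider
$$G(R,v):=p\log R+\log f(v/R).$$
Here $f(v/R)\in[1/7,1]$, the derivatives of $\log f(v/R)$ up to order two are bounded by $C$, and $\partial_RG\ge p/R$. Since $p$ is large, the equation $G=\log\lambda$ has exactly one root $R(v)$ in this interval, and implicit differentiation gives $|R'|+|R''|\le C/p$. Moreover $R$ is constant near $v=0$.

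Let $\rho(y_n):=R(y_n/a)^2$. Since $f$ is nonincreasing, $F$ contains the set
$$\{0<y_n<3a/4,\ |y'|^2>\rho(y_n)\}.$$
We have $\rho(z)=1$, $\rho'(0)=0$ and $|\rho''|\le C/(pa^2)\le\kappa$, where $\kappa:=Cd/T^2$. The number $b:=\rho'(z)/2$ therefore satisfies $2|b|\le\kappa z\le C/T$. We choose $T_0$ so large that $|b|\le1$ and $\kappa\le d/8$. For $|h|\ge z$ we have $2|bh|\le\kappa h^2$. Hence Taylor's formula gives
\begin{equation}\label{TAYLOR}
\rho(z+h)\le1+2bh\,\one\{|h|<z\}+2\kappa h^2\qquad\mbox{for }-z<h<a/4 .
\end{equation}

\smallskip
{\it Step 2: small scales.} Fix $t>0$ and set
$$\ell:=2g_1-2bg_n\one\{t|g_n|<z\},\qquad B:=|g'|^2-2\kappa g_n^2 .$$
By \eqref{TAYLOR}, $x+tg\in F$ whenever $-z<tg_n<a/4$ and $\ell+tB>0$. Since $U_F=-\sigma\ge0$ in $H^c$, we obtain
$$\pi(t)\ge\EE\big[\one\{tg_n>-z\}\sgn(\ell+tB)\big]-2\,\PP(tg_n\ge a/4).$$
Consider the map that changes the sign of $g_1$, and that also changes the sign of $g_n$ when $t|g_n|<z$. It preserves the law of $g$, the event $\{tg_n>-z\}$ and $B$, and it changes the sign of $\ell$. Thus the expectation above is equal to
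\begin{equation}\label{PAIR}
\EE\big[\one\{tg_n>-z\}\,\one\{|\ell|<t|B|\}\,\sgn B\big].
\end{equation}

Write $g'=(g_1,g'')$. Given $(g'',g_n)$, the variable $\ell/2$ is Gaussian, with variance one and with mean at most $|g_n|$ in absolute value. The event $\{0<g_n<1,\ |g''|^2\ge d/2\}$ has probability at least $1/4$, and on it $B\ge d/4$. So the part of \eqref{PAIR} where $B>0$ is at least $c\min\{td,1\}$.

If $B<0$, then $|g''|^2<2\kappa g_n^2$ and $|B|\le2\kappa g_n^2$. By Markov's inequality, the first of these has probability at most $2\kappa/(d-3)$. By the second, the event $\{B<0,\ |\ell|<t|B|\}$ has probability at most $t\kappa$. So the part of \eqref{PAIR} where $B<0$ is at least $-(4\kappa/d)\min\{td,1\}$. Since $\kappa/d=C/T^2$, after increasing $T_0$ we get
\begin{equation}\label{SMALL}
\pi(t)\ge c\min\{td,1\}-C\,\frac ta\qquad\mbox{for all }t>0 .
\end{equation}

\smallskip
{\it Step 3: large scales.} We compare $F$ with the cone. Let $\pi_0(t):=\EE\,U_{E_\sigma}\big((e_1,a)+tg\big)$. By \eqref{EL}, $\int_0^\infty\pi_0(t)\,t^{-1-s}dt=0$. By \eqref{THETA} and \eqref{BOUNDS}, $\pi_0(t)\le adt\le Ct/a$. Consequently,
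\begin{equation}\label{TAIL}
\int_a^\infty\pi_0(t)\,\frac{dt}{t^{1+s}}\ge-\frac{C\,a^{-s}}{1-s}.
\end{equation}
On the set $\{0<y_n<a|y'|-a\}$ we have $\widetilde\Psi\ge\Psi>1\ge\lambda$. Hence $U_F\ge U_{E_\sigma}$ outside the strip $\{a|y'|-a\le y_n<a|y'|\}$. The point $x+tg$ lies in this strip with probability at most $a/(2t)$. Moving the center of the Gaussian from $x$ to $(e_1,a)$ changes the expectation of $U_{E_\sigma}$ by at most $a/t$. Therefore
\begin{equation}\label{LARGE}
\pi(t)\ge\pi_0(t)-\frac{2a}t .
\end{equation}

\smallskip
{\it Step 4: conclusion.} We use \eqref{SMALL} for $t\le a$, and \eqref{TAIL} and \eqref{LARGE} for $t\ge a$. Since $T\ge1$,
$$\int_0^a\min\{td,1\}\,\frac{dt}{t^{1+s}}=a^{-s}\Big(\frac{T^s}{1-s}+\frac{T^s-1}{s}\Big)\ge\frac{a^{-s}}{1-s}\,(1+\log T).$$
It follows that
$$P_F(x)\ge\frac{c_s\,a^{-s}}{1-s}\,\big(c\log T-C\big),$$
which is positive if $T_0$ is large enough.
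\end{proof}

We now fix $T_0$. When the film is thin, the original leaves are already steep enough at the wall, and the term $W$ in \eqref{QZ} does the work.

\begin{lemma}\label{THIN}
If $M$ is large and $T\le T_0$, then $Q(z)>0$ for all $z\in(0,a)$.
\end{lemma}

\begin{proof}
Set
$$b:=\frac{T}{16\Lambda T_0}\le1,\qquad\eta:=\frac1{128\Lambda T_0},$$
so that $b\le3aq/8$ and $b/(8d)=\eta a$. By Lemma~\ref{BELOW}, it is enough to show that
\begin{equation}\label{FLOOR}
2W\ge\beta\int_z^{\eta a}\frac{dh}{h^{1+s}}\qquad\mbox{for }0<z<\eta a .
\end{equation}
For these values of $z$ we have $\e>1/2$. If $0<Y\le1$, then $Y^{-q}\ge1+q(1-Y)$, and so
$$u_\e(Y)\le z-\frac{aq}2(1-Y).$$

Let $2z/b\le t\le1/(4d)$. The event $\{g_1\le-1,\ |g'|^2\le2d\}$ has probability at least $1/10$. On it, $Y_t^2\le1-2t+2dt^2\le1-3t/2$. Hence $1-Y_t\ge3t/4$ and $u_\e(Y_t)\le z-bt$. The event $\{-b<g_n<-b/2\}$ is independent of the previous one and has probability at least $b/10$. When both occur,
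$$u_\e(Y_t)<z+tg_n<0,$$
that is, $x+tg\in H^c\setminus S_{u_\e}$. By \eqref{GAUSS} and the substitution $t=2h/b$,
$$2W\ge\frac b{25}\int_{2z/b}^{1/(4d)}\frac{dt}{t^{1+s}}\ge\frac{b^{1+s}}{50}\int_z^{\eta a}\frac{dh}{h^{1+s}}.$$
Finally, $b^{1+s}/50\ge c\,T^{1+s}\ge\beta$ for large $M$, by \eqref{BOUNDS}. This proves \eqref{FLOOR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
We have $M\ge C_0/2$, so all the lemmas above apply if $C_0$ is large. The set $E_\sigma\cap B_R$ has finite classical perimeter, and therefore $\CC_R(E_\sigma)<\infty$. We apply Lemma~\ref{CALIB} to the function $\Psi$ in \eqref{PSI} if $T\le T_0$, and to the function $\widetilde\Psi$ in \eqref{PSIT} if $T>T_0$. In $H$, each of them is positive exactly on $E_\sigma$ and has level sets of measure zero.

We first check (i). In this paragraph the constants may depend on $n$, $s$ and $\sigma$. Let $x\in H$ with $|x'|=1$, and let $\Psi_*$ be either function, defined by its formula on $\{y'\ne0\}$. We have $|\nabla\Psi_*(x)|\ge c(1+x_n)$, and $|D^2\Psi_*|\le C(1+x_n)$ in $B_{1/2}(x)$. Let $\nu$ be the direction of $\nabla\Psi_*(x)$. For $|y|<1/2$, the differences $\Psi_*(x\pm y)-\Psi_*(x)$ then have opposite signs unless $|y\cdot\nu|\le C|y|^2$. The integral of $K$ over this exceptional set and over $\{|y|\ge1/2\}$ is at most $C$. The wall contributes at most $4V(x)$. By scaling, the function in (i) is bounded by $C(|x'|^{-s}+x_n^{-s})$, which is locally integrable up to the wall.

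It is enough to check (ii) at $x=(e_1,z)$ with $z\neq a$. If $T\le T_0$, it follows from Lemmas~\ref{ABOVE} and~\ref{THIN}. If $T>T_0$, we distinguish three cases.
\begin{itemize}
\item For $z>a$, the superlevel sets of $\widetilde\Psi$ and $\Psi$ through $x$ coincide in $H$. So $P_{F_x}(x)=Q(z)<0$, by Lemma~\ref{ABOVE}.
\item For $a/2\le z<a$, we have $\widetilde\Psi(x)=\Psi(x)$, and the superlevel set of $\widetilde\Psi$ contains that of $\Psi$ in $H$. So $P_{F_x}(x)\ge Q(z)>0$, by Lemma~\ref{BELOW} with $\eta=1/2$.
\item For $0<z<a/2$, we have $P_{F_x}(x)>0$ by Lemma~\ref{THICK}.
\end{itemize}
Lemma~\ref{CALIB} now gives the result.
\end{proof}

\section{Larger contact sets and proof of Corollary~\ref{PRODUCT}}\label{SPROD}

\begin{proof}[Proof of Corollary~\ref{PRODUCT}]
Let $E_\sigma\subset\R^{n_0}$ be the cone of Theorem~\ref{MAIN}, and let $E:=\R^{n-n_0}\times E_\sigma$. We extend the function $\Psi$ or $\widetilde\Psi$ used above so that it does not depend on the new variables. The constant $c_s$ in \eqref{GAUSS} is the same in all dimensions. Hence the integrals in (i) and (ii) of Lemma~\ref{CALIB} are unchanged, and $E$ is a local minimizer.

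The contact set of $E$ is $\R^{n-n_0}\times\{0\}$. The set $E$ is invariant under dilations centered at any point of this space. So its only blow-up at such a point is $E$ itself, which is not a wedge.
\end{proof}

\section{Drying the film and proof of Theorem~\ref{SHARP}}\label{SDRY}

When $(1-s)n$ is small, the film is so thin that removing it over a ball lowers the energy.

\begin{proof}[Proof of Theorem~\ref{SHARP}]
We have $d\ge2$ and $M\le c_0$. Taking $c_0\le1$, we also have $s\ge1/2$ and $m\ge d/2$.

We first bound $T$ from above. If $g_1\ge1$ and $t\le1/d$, then $Y_t\ge1+t$ and $1-Y_t^{-m}\ge c\,td$. Therefore, by \eqref{EQA} and \eqref{NA1},
$$2\beta a^{-s}\ge N(a)\ge c\min\{a,1\}\int_0^{1/d}td\,\frac{dt}{t^{1+s}}=\frac{c\min\{a,1\}\,d^s}{1-s}.$$
For small $c_0$ this forces $a<1$, and then
\begin{equation}\label{TUP}
T^{1+s}\le C\beta M .
\end{equation}

For $y'\in\R^d$, let
$$u(y'):=a|y'|,\qquad\varphi(y'):=a\min\big\{|y'|,\,(1-d(|y'|-1))_+\big\},\qquad v:=u-\varphi\ge0 .$$
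Our competitor is $F:=\{0<y_n<v(y')\}$. It is empty over the unit ball $B'$ of $\R^d$, and it agrees with $E_\sigma$ outside some ball $B_R$.

Up to an additive constant, $\CC_R(F)$ is the fractional perimeter of $F\cup H^c$ in $B_R$ plus $\beta\int_{F\cap B_R}V$. For a function $w$ on $\R^d$, write $\delta w:=w(\xi)-w(\xi')$. Integrating along pairs of vertical lines, we find
$$\CC_R(F)-\CC_R(E_\sigma)=\frac12\iint\big[J(\delta v)-J(\delta u)\big]\,d\xi\,d\xi'-\frac\beta s\int_{\R^d}\int_v^u\frac{dh}{h^s}\,d\xi,$$
where $J(h):=\int_\R|h-\tau|\,K(\xi-\xi',\tau)\,d\tau$. We have
$$J'(h)=2\int_0^hK(\xi-\xi',\tau)\,d\tau\qquad\mbox{and}\qquad J''(h)\le2K(\xi-\xi',0).$$
By \eqref{EQA} and scaling, $\mathrm{p.v.}\int J'(\delta u)\,d\xi'=-\beta u(\xi)^{-s}/s$. The truncated integrals are bounded by a multiple of $|\xi|^{-s}$, so
$$-\frac12\iint J'(\delta u)\,\delta\varphi\,d\xi\,d\xi'=\frac\beta s\int_{\R^d}\varphi\,u^{-s}\,d\xi.$$
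Set $[\varphi]^2:=\iint(\delta\varphi)^2K(\xi-\xi',0)\,d\xi\,d\xi'$. By Taylor's formula,
\begin{equation}\label{DRY}
\begin{split}
\CC_R(F)-\CC_R(E_\sigma)&\le\frac12[\varphi]^2-\frac\beta s\int_{\R^d}\int_v^u\big(h^{-s}-u^{-s}\big)\,dh\,d\xi\\
&\le\frac12[\varphi]^2-\frac\beta{1-s}\int_{B'}u^{1-s}\,d\xi\ \le\ \frac12[\varphi]^2-\frac{\beta\,a^{1-s}|B'|}{2(1-s)}.
\end{split}
\end{equation}

It remains to estimate $[\varphi]^2$. The support of $\varphi$ has measure at most $e|B'|$, and we have $|\varphi|\le a$ and $|\nabla\varphi|\le ad$. Hence
$$\EE\,\|\varphi(\cdot+tg')-\varphi\|_{L^2}^2\le\min\big\{t^2\|\nabla\varphi\|_{L^2}^2,\,4\|\varphi\|_{L^2}^2\big\}\le Ca^2|B'|\min\{t^2d^2,1\}.$$
Formula \eqref{GAUSS} expresses $K$ as a mixture of Gaussian densities. Restricting it to $\{y_n=0\}$, we obtain
$$[\varphi]^2=\frac{c_s}{\sqrt{2\pi}}\int_0^\infty\EE\,\|\varphi(\cdot+tg')-\varphi\|_{L^2}^2\,\frac{dt}{t^{2+s}}\le\frac{C\,a^{1-s}\,T^{1+s}|B'|}{1-s}.$$
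By \eqref{TUP}, the right-hand side of \eqref{DRY} is negative if $c_0$ is small enough.
\end{proof}

\begin{thebibliography}{DMV20}

\bibitem[Cab20]{Cab20} X. Cabr\'e, \emph{Calibrations and null-Lagrangians for nonlocal perimeters and an application to the viscosity theory}, Ann. Mat. Pura Appl. \textbf{199} (2020), 1979--1995.

\bibitem[CRS10]{CRS10} L. Caffarelli, J.-M. Roquejoffre and O. Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. \textbf{63} (2010), 1111--1144.

\bibitem[CEL25]{CEL25} O. Chodosh, N. Edelen and C. Li, \emph{Improved regularity for minimizing capillary hypersurfaces}, Ars Inven. Anal. (2025).

\bibitem[DPW18]{DPW18} J. D\'avila, M. del Pino and J. Wei, \emph{Nonlocal $s$-minimal surfaces and Lawson cones}, J. Differential Geom. \textbf{109} (2018), 111--175.

\bibitem[DM15]{DM15} G. De Philippis and F. Maggi, \emph{Regularity of free boundaries in anisotropic capillarity problems and the validity of Young's law}, Arch. Ration. Mech. Anal. \textbf{216} (2015), 473--568.

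\bibitem[DP09]{DP09} G. De Philippis and E. Paolini, \emph{A short proof of the minimality of Simons cone}, Rend. Semin. Mat. Univ. Padova \textbf{121} (2009), 233--241.

\bibitem[PW26]{PW26} M. del Pino and J. Wei, \emph{Minimality of the Simons cone and entire minimal graphs for the fractional perimeter}, arXiv:2612.00928.

\bibitem[DMV20]{DMV20} S. Dipierro, F. Maggi and E. Valdinoci, \emph{Minimizing cones for fractional capillarity problems}, arXiv:2008.06175.

\bibitem[FTW26]{FTW26} B. Firester, R. Tsiamis and Y. Wang, \emph{Area-minimizing capillary cones}, arXiv:2601.18794.

\bibitem[MV17]{MV17} F. Maggi and E. Valdinoci, \emph{Capillarity problems with nonlocal surface tension energies}, Comm. Partial Differential Equations \textbf{42} (2017), 1403--1446.

\bibitem[Pag19]{Pag19} V. Pagliari, \emph{Halfspaces minimise nonlocal perimeter: a proof via calibrations}, arXiv:1905.00623.

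\bibitem[Pal26]{Pal26} G. Palatucci, \emph{A singular Lawson cone minimizing the fractional perimeter in dimension seven}, arXiv:2611.33496.

\bibitem[SV13]{SV13} O. Savin and E. Valdinoci, \emph{Regularity of nonlocal minimal cones in dimension 2}, Calc. Var. Partial Differential Equations \textbf{48} (2013), 33--39.

\bibitem[SY25]{SY25} O. Savin and H. Yu, \emph{Stable and minimizing cones in the Alt--Phillips problem}, arXiv:2502.18192.

\bibitem[Tho26]{Tho26} J. Thompson, \emph{Stable, $s$-minimal cones in $\R^3$ are flat}, arXiv:2612.44703.

\end{thebibliography}

\end{document}
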